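# Enumeration on Unstructured Circuits with Optimal Delay and Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the enumeration of the satisfying assignments of a d-DNNF circuit $C$, with delay linear in the Hamming weight of each assignment. Amarilli, Bourhis, Jachiet and Mengel achieved this delay for *structured* circuits, with memory $O(\omega\log|C|)$, where $\omega$ is the largest weight. We remove both the structuredness hypothesis and the logarithmic factor in the memory. For every d-DNNF we obtain linear delay and memory $O(\omega)$, which are optimal, after a preprocessing in expected time $O(|C|\log|C|)$ or in deterministic time $O(|C|\log^3|C|)$. For structured or smooth circuits, the preprocessing is deterministic and linear.

We also show that smoothing a d-DNNF can require a polynomial increase in size, so no smoothing procedure could give the general result. Whether linear preprocessing is possible for all d-DNNFs remains open.

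## 1 Introduction

A circuit can have exponentially many satisfying assignments, so an algorithm that lists them is judged by three separate costs. These are the time of a *preprocessing phase* that builds an index, the *delay* between two results, and the *memory* used while the results are produced. If an assignment is written as the set of its true variables, the best we can ask for is a delay linear in the size of the next assignment, and a memory linear in the size $\omega$ of the largest one.

Amarilli, Bourhis, Jachiet and Mengel [1] achieved this delay, after linear preprocessing, for the d-DNNF circuits of knowledge compilation [8]. Their main theorem has two restrictions: the circuit must be *structured* and come with a v-tree, and the memory is $O(\omega\log|C|)$. Their conclusion asks whether the logarithmic factor can be removed and whether the hypotheses on the circuit can be weakened.

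To our knowledge, neither restriction has been lifted. The logarithmic factor is known to be avoidable for MSO queries on trees [5, 16], for normal factorized representations [18], and for upwards-deterministic circuits [1]. Later algorithms handle nondeterminism [3] or ranking [2], but on structured or smooth circuits, and the survey [4] states the linear-preprocessing bound only for structured ones. Unstructured circuits can be enumerated directly with polynomial delay (see, e.g., [17]). The best way we know to get linear delay for them is to *smooth* the circuit first. This takes time $O(n|C|)$ for $n$ variables [8], which can be quadratic, and the faster method of [19] needs a v-tree.

Our first main result (Theorem 2.1) lifts both restrictions: every d-DNNF can be enumerated with linear delay and memory $O(\omega)$ after near-linear preprocessing. Our second main result (Theorem 2.2) is that the preprocessing stays linear under the hypothesis of [1], even if the v-tree is not given. Both enumeration theorems of [1] thus hold with optimal memory. We fall short of the ideal statement by one logarithmic factor, as we do not obtain linear preprocessing for arbitrary d-DNNFs.

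The memory bound comes from a traversal of multitrees whose whole recursion stack fits in $O(1)$ words. It builds on the symmetric centroid decomposition of Ganardi, Jeż and Lohrey [11].

Without structure, the difficulty is to find the variables that a trace of the circuit leaves untested. We split the circuit in two (Figure 1). In the *tight* part, each wire lies on a trace that misses only $O(\log|C|)$ variables, and we find these by sparse recovery. In the *loose* part, each trace yields so many assignments that, while writing them, we have time to analyze the next trace by brute force. Capelli and Strozecki [7] used the models of one term in a similar way to pay for other work when enumerating DNFs.

```
                ┌─> tight part ──Prop. 6.3──> padded circuit ──Prop. 5.2──┐
d-DNNF ─Lem. 6.1┤                                                         ├─> assignments
                └─> loose part ──Lem. 7.1───> slow traces ─────Prop. 7.2──┘
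```
*Figure 1. Outline of the proof of Theorem 2.1.*

Section 2 gives the definitions and states the results. Sections 3 and 4 develop enumeration with optimal memory, and Section 5 deduces Theorem 2.2. Sections 6 and 7 treat the tight and loose parts. Section 8 discusses an application and the limits of the approach, and Section 9 concludes. Three proofs are deferred to the appendix.

## 2 Preliminaries and Problem Statement

**Circuits.** A *circuit* $C$ on a set $X$ of $n$ variables is a DAG with an output gate $g_0$. Its leaves are literals or constants, and its other gates are AND- and OR-gates. The size $|C|$ counts gates, wires and variables. We write $\mathrm{var}(g)$ for the set of variables below a gate $g$. An *assignment* is a subset of $X$, namely the variables that are true.

The circuit is a *DNNF* if the inputs of each AND-gate have pairwise disjoint variable sets. It is a *d-DNNF* if, moreover, no assignment satisfies two inputs of the same OR-gate. It is *smooth* if the inputs of each OR-gate all have the same variable set.

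A total order on $X$ is *compatible* with $C$ if, whenever $g$ is listed before $g'$ among the inputs of an AND-gate, all of $\mathrm{var}(g)$ precedes all of $\mathrm{var}(g')$. Every structured d-DNNF has a compatible order [1, Section 3], and we use nothing else about structuredness.

**Enumeration.** We use the word RAM with words of $\Theta(\log|C|)$ bits and the usual arithmetic and bitwise operations. Put $\|t\|=|t|+1$. The enumeration phase has *linear delay* if it produces each result $t$ in time $O(\|t\|)$ and flags the last one. As in [1], the index is read-only, and the *memory* is the number of other words used in this phase. We write $\omega$ for the maximum of $\|t\|$ over the results. Logarithms are binary.

**Main results.** Our main theorem makes no assumption on the d-DNNF.

**Theorem 2.1.** *The satisfying assignments of any d-DNNF $C$ can be enumerated with linear delay and memory $O(\omega)$. The preprocessing can be done deterministically in time $O(|C|\log^3|C|)$, or by a Las Vegas algorithm in expected time $O(|C|\log|C|)$.*

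In the second case the index is always correct, and the delay and memory bounds hold in the worst case.

**Theorem 2.2.** *Let $C$ be a d-DNNF that is smooth or has a compatible order, which need not be given. Its satisfying assignments can be enumerated with deterministic preprocessing $O(|C|)$, linear delay and memory $O(\omega)$. For any $k\ge1$, those of weight at most $k$ can be enumerated with preprocessing $O(k^2|C|)$, linear delay and memory $O(k)$.*

The memory bound is optimal. For $k\le\sqrt n$, an OBDD of size $O(kn)$ accepts the $\binom nk\ge n^{k/2}$ assignments of weight $k$. Each must be produced from a different state, so some state occupies $\Omega(k)$ words.

Our last result shows that Theorem 2.1 cannot be obtained by smoothing.

**Theorem 2.3.** *There are arbitrarily large d-DNNFs $C$ such that every smooth DNNF equivalent to $C$ has size $\Omega(|C|^{27/26})$.*

**Traces.** A circuit is *clean* if it has no constants, its AND-gates have two inputs, its OR-gates have one or two, and every gate has a path to the output. We clean a circuit in linear time by propagating constants, contracting unary AND-gates, splitting gates of large fan-in, and deleting useless gates.

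Cleaning preserves decomposability, determinism and compatible orders. It also preserves smoothness, because in a smooth circuit every gate not replaced by $0$ keeps its variable set, by induction. The constant $0$ and the case $X=\emptyset$ are trivial, and the constant $1$ can be written $x\lor\neg x$. So we assume that the input is clean.

A *trace* of a gate $g$ is a tree obtained by unfolding the circuit from $g$, keeping both inputs of each AND-gate and one input of each OR-gate. The traces of $C$ are those of $g_0$. A *context* of $g$ is what remains of a trace of $C$ through $g$ when the subtree at $g$ is removed. Any context of $g$ combines with any trace of $g$ into a trace of $C$. In a clean DNNF, no variable, and hence no gate, occurs twice in a trace, and contexts of $g$ contain no variable of $\mathrm{var}(g)$.

For a trace $T$, let $V(T)$ be its set of variables and $P(T)$ the set of those that occur positively. For a trace of $C$, the *free variables* are $F(T)=X\setminus V(T)$, and the *cube* of $T$ is $\{P(T)\cup Y : Y\subseteq F(T)\}$.

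**Observation 2.4.** *In a clean d-DNNF, the cubes of the traces partition the satisfying assignments. In particular, $P(T)$ determines $T$, and $|P(T)|+|F(T)|<\omega$.*

Indeed, by induction, an assignment satisfies a gate if and only if it satisfies all literals of some trace of that gate, and this trace is unique by determinism.

The next lemma lets us charge work to the previous result.

**Lemma 2.5.** *Suppose an algorithm spends $O(\|t\|)$ steps before its first result $t$, $O(\|t\|+\|t'\|)$ steps between consecutive results $t,t'$, and $O(\|t\|)$ steps after its last result $t$. Then it can be made to have linear delay, using $O(\omega)$ more memory.*

*Proof.* Let $a$ be the hidden constant. When $t$ is produced, copy it to a buffer and run $a\|t\|$ further steps, pausing early if the next result or the end is reached. Then release $t$. At most $a\|t'\|$ steps remain before the next result $t'$ is produced. ∎

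## 3 Indexing Multitrees for Constant Memory

A *multitree* is a DAG with at most one path from any vertex to any other. The logarithmic factor in [1] comes from a stack used to traverse multitrees, and we remove it in this section.

**Theorem 3.1.** *Given a multitree of size $N$, we can build in time $O(N)$ an index with which, for any vertex $v$, the sinks reachable from $v$ can be enumerated with constant delay and $O(1)$ words of memory.*

We call such a running enumeration an *iterator*.

**From sinks to vertices.** We first use a variant of a reduction in [1]. Replace vertices of large out-degree by binary trees, and bypass vertices of out-degree one. Now each vertex is a sink or an *inner* vertex, with a left and a right child. Let $s(v)$ be the sink reached from $v$ by always going left.

By induction, the sinks reachable from $v$ are, without repetition, $s(v)$ and the sinks $s(\mathrm{right}(u))$ for the inner vertices $u$ reachable from $v$, including $v$ itself if it is inner. We may thus restrict to the inner vertices. The task becomes to enumerate *all* vertices reachable from $v$ in a multitree of out-degree at most two. Let $N$ now denote its size.

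**Chains.** Let $\alpha(v)$ be the number of vertices that reach $v$, and $\beta(v)$ the number that $v$ reaches, both counting $v$. As paths are unique,
$$\alpha(v)=1+\sum_{u\to v}\alpha(u),\qquad \beta(u)=1+\sum_{u\to v}\beta(v).$$
These numbers are at most $N$ and can be computed in linear time.

Following [11], call an edge $(u,v)$ *heavy* if $\lfloor\log\alpha(u)\rfloor=\lfloor\log\alpha(v)\rfloor$ and $\lfloor\log\beta(u)\rfloor=\lfloor\log\beta(v)\rfloor$, and *light* otherwise. By the recurrences, each vertex has at most one incoming and one outgoing heavy edge. So the heavy edges partition the vertices into paths, which we call *chains*. Along any path $\alpha$ increases and $\beta$ decreases, so a path has at most $2\log N$ light edges.

For each chain, store the light edges $(u,v)$ that enter it in an array, by nonincreasing value of $\alpha(u)$. One counting sort builds all these arrays. The *rank* of a light edge is its position in its array, starting from $1$.

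**Lemma 3.2.** *The binary expansions of the ranks of the light edges on any path have total length at most $5\log N$.*

*Proof.* Let $(u,v)$ have rank $i$, and let $z$ be the last vertex of the chain of $v$. Unfolding the recurrence for $\alpha$ along this chain shows that $\alpha(z)$ is at least the sum of $\alpha(u')$ over all light edges $(u',v')$ entering the chain. Hence $i\,\alpha(u)\le\alpha(z)<2\alpha(v)$, and $i$ has at most $2+\log\alpha(v)-\log\alpha(u)$ bits. Over the light edges of a path, the terms $2$ add up to at most $4\log N$. The differences add up to at most $\log N$, since $\alpha$ increases along the path. ∎

*Proof of Theorem 3.1.* The procedure $\mathrm{Visit}(v)$ walks along the chain of $v$, from $v$ to its last vertex. At each vertex $u$, it calls $\mathrm{Visit}(v')$ for each light edge $(u,v')$. As paths are unique, every reachable vertex is handled exactly once.

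*Memory.* For each recursive call we push only the rank of its edge. When the call ends, the current vertex tells us the chain. The chain and the popped rank then identify the edge $(u,v')$, which is all that the caller needs in order to resume.

The pending calls correspond to the light edges of one path. We store the stack as two bit strings: the concatenated ranks, and a string marking the first bit of each rank. By Lemma 3.2 both fit in $O(1)$ words. A push is a shift and an addition. For a pop, the lowest set bit of the marker string $y$ is $y\mathbin{\&}(-y)$. Division with remainder by twice this number splits off the last rank. Both operations take constant time.

*Delay.* We use the alternating output method [20]. Say that a vertex is *opened* before its light edges are processed and *closed* afterwards. Consecutive events are $O(1)$ steps apart. We report a vertex at its opening if the recursion depth is even, and at its closing if the depth is odd.

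An opening at odd depth is followed by an opening at even depth or by the closing of the same vertex. A closing at even depth is followed by an opening at the same depth, a closing at odd depth, or the end. So at least one of any two consecutive events reports a vertex. ∎

## 4 Enumerating Traces

We now enumerate traces, ignoring free variables. This is the zero-suppressed semantics of [1], and we follow their method of compressed traces, in a form that Section 7 can reuse.

**Definition 4.1.** A *set circuit* has the shape of a clean circuit, but each leaf either carries a *label* or is *silent*. It is *unambiguous* if no label occurs twice in a trace and distinct traces have distinct label sets.

By fixing a context, we see that the same then holds for the traces of each gate. By Observation 2.4, a clean d-DNNF is an unambiguous set circuit if its positive literals are labels and its negative literals are silent.

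**Proposition 4.2.** *The label sets of the traces of an unambiguous set circuit can be enumerated with linear preprocessing, linear delay and memory $O(\omega)$.*

*Proof.* Call a trace *silent* if it has no label, and *active* otherwise. A gate has at most one silent trace. We compute bottom-up which gates have traces of each kind. The silent trace of the output, if any, is reported first.

The *selection graph* $H$ has a vertex for each gate with an active trace, and the following edges.

- There is an edge $g\to g'$ if $g'$ is an input of $g$ with an active trace, and $g$ is either an OR-gate or an AND-gate whose other input has a silent trace.
- If $h$ is a labeled leaf, or an AND-gate both of whose inputs have active traces, there is an edge from $h$ to a new vertex $\hat h$.

The sinks of $H$ are exactly the vertices $\hat h$. Given an active trace of $g$, descend from its root as long as exactly one child is active. This shows that the active traces of $g$ correspond bijectively to the following data: a path in $H$ from $g$ to a sink $\hat h$, and, if $h$ is an AND-gate, an active trace of each input of $h$.

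The graph $H$ is a multitree. Otherwise, two paths with the same endpoints could be extended by the same data, giving two traces of one gate with the same labels. So the path is determined by $g$ and $h$.

An active trace with label set $t$ is therefore described by its *compressed trace*. This is a binary tree with $2|t|-1$ nodes, each a pair $(g,h)$ with $\hat h$ reachable from $g$. If $h$ is an AND-gate, the two children of the node have the inputs of $h$ as first components.

Index $H$ by Theorem 3.1. Keep the current compressed trace in preorder, with an iterator at each node $(g,h)$ that ranges over the possible values of $h$ and looks one value ahead. To advance, take the last node whose iterator has another value, move to that value, delete all later nodes, and complete the tree with freshly started iterators.

Every iterator has at least one value, so this lists each compressed trace once, in lexicographic order of the choices. Going from $t$ to $t'$ takes time $O(\|t\|+\|t'\|)$, and each node uses $O(1)$ words. Lemma 2.5 concludes. ∎

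## 5 Padding Circuits

To pass from traces to assignments, we record the free variables on the wires. The following notion generalizes the range gates of [1].

**Definition 5.1.** A *block* is a nonempty set of variables, stored as a segment of an array. A *padding* of a clean d-DNNF attaches $O(1)$ blocks to each wire and to the output. We require that, for each trace $T$, the blocks on the wires of $T$ and on the output partition $F(T)$.

**Proposition 5.2.** *Given a clean d-DNNF $C$ with a padding, its satisfying assignments can be enumerated with further preprocessing $O(|C|)$, linear delay and memory $O(\omega)$.*

*Proof.* View $C$ as a set circuit. Wherever a block $B$ is attached, insert a conjunction with a new OR-gate over a silent leaf and a leaf with a fresh label for $B$. The label sets now consist of some $P(T)$ together with any subfamily of the blocks of $T$. Since $P(T)$ determines $T$, the new circuit is unambiguous.

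An *expansion* of a label set replaces each block by a nonempty subset of it. By Observation 2.4, the expansions of all label sets are exactly the satisfying assignments, each obtained once. An expansion is at least as large as its label set.

We enumerate label sets by Proposition 4.2. For each one we list the expansions in lexicographic order, storing each subset as an increasing sequence of positions in its block. Going from $t$ to $t'$ takes time $O(\|t\|+\|t'\|)$, so Lemma 2.5 applies. ∎

**Lemma 5.3.** *If a clean d-DNNF is smooth or has a compatible order, then a padding can be computed in linear time.*

*Proof.* If the circuit is smooth, attach $X\setminus\mathrm{var}(g_0)$ to the output. Here and below, empty sets are omitted.

To find a compatible order, build a graph on $X$ and two copies $g^\uparrow,g^\downarrow$ of each gate, with these edges:

- $x\to\ell^\uparrow$ and $\ell^\downarrow\to x$ for each leaf $\ell$ on the variable $x$;
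- $g'^\uparrow\to g^\uparrow$ and $g^\downarrow\to g'^\downarrow$ for each wire $(g',g)$;
- $g_1^\uparrow\to g_2^\downarrow$ for each AND-gate with inputs $g_1,g_2$ in this order.

There is a path from $x$ to $y$ through no other variable exactly when some AND-gate forces $x$ to precede $y$. Every cycle meets $X$. So the graph is acyclic if a compatible order exists, and then a topological sort gives one.

We continue as in [1]. Let $I(g)$ be the smallest interval of the order that contains $\mathrm{var}(g)$. On a wire $(g',g)$ into an OR-gate, put the at most two intervals of $I(g)\setminus I(g')$. On the first wire into an AND-gate, put the gap between the intervals of its inputs. By induction, the blocks in a trace $T$ of $g$ partition $I(g)\setminus V(T)$. Finally, put the at most two intervals of $X\setminus I(g_0)$ on the output. ∎

This proves the first part of Theorem 2.2. The second part adds a homogenization step, given in Appendix A.

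## 6 Splitting the Circuit and Padding Its Tight Part

We now turn to an arbitrary d-DNNF $C$. Let $m=|C|$ and $L=\lceil4\log m\rceil$.

**Lemma 6.1.** *In time $O(m)$ we can compute clean d-DNNFs $C_{\rm tight}$ and $C_{\rm loose}$ on $X$, either of which may be absent, whose satisfying assignments partition those of $C$ and such that:*

1. *every wire of $C_{\rm tight}$ lies on a trace of $C_{\rm tight}$ with at most $L$ free variables;*
2. *every trace of $C_{\rm loose}$ has more than $L$ free variables.*

*Proof.* Add a unary OR-gate above the output, so that every trace contains a wire. Call a wire *tight* if it lies on a trace with at most $L$ free variables, and *loose* otherwise.

Compute bottom-up the largest number of leaves of a trace of each gate, and top-down the largest number of leaves of a context. These give the size of the largest trace through each wire. The wire is tight if and only if this size is at least $n-L$.

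Let $C_{\rm tight}$ be the subcircuit formed by the tight wires. It is the union of the traces with at most $L$ free variables, so it is a clean d-DNNF satisfying (1). Its traces are the traces of $C$ without loose wires.

For $C_{\rm loose}$, make two copies of each gate $g$: a copy $g^0$ for its traces without loose wires, and a copy $g^1$ for the others. Let $\lambda(e)$ be $1$ if the wire $e$ is loose and $0$ otherwise.

- For a leaf, $g^0=g$ and $g^1$ is false.
- For an OR-gate with input wires $e_i=(g_i,g)$, the gate $g^c$ is the disjunction of the $g_i^a$ with $\max(a,\lambda(e_i))=c$.
- For an AND-gate, $g^c$ is the disjunction of the $g_1^a\land g_2^b$ with $\max(a,b,\lambda(e_1),\lambda(e_2))=c$.

Take $g_0^1$ as the output and clean the result. Its traces correspond bijectively, with the same literals, to the traces of $C$ that contain a loose wire, which gives (2). It is decomposable. It is deterministic because no assignment satisfies two traces of the same gate of $C$. Observation 2.4 gives the partition. ∎

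**Finding the missing variables.** We cannot afford to compute the sets $\mathrm{var}(g)$. However, the variable set of a trace is built by *disjoint* unions, so sums over it are easy to compute. Small sets can be recovered from such sums. For $\varphi:X\to\mathbb Z$, write $\varphi(S)=\sum_{x\in S}\varphi(x)$.

**Lemma 6.2.** *Let $F_1,\dots,F_q\subseteq X$ be unknown sets of size at most $L$, with $q=O(m)$. Suppose that, for any $\varphi$ with values of $O(\log m)$ bits, we can compute all the sums $\varphi(F_i)$ in time $O(m)$. Then we can compute all the sets deterministically in time $O(m\log^3m)$, or by a Las Vegas algorithm in expected time $O(m\log m)$.*

*Proof sketch.* Power sums give a polynomial whose roots are the elements of $F_i$, and the deterministic algorithm finds the roots one bit at a time. The randomized algorithm decodes most sets in time $O(L)$ with hash tables, and finds roots only for the rest. See Appendix B. ∎

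**Proposition 6.3.** *A padding of $C_{\rm tight}$ can be computed within the time bounds of Lemma 6.2.*

*Proof.* All notation in this proof refers to $C_{\rm tight}$. For each gate $g$, fix a largest trace and a largest context, with variable sets $R(g)$ and $K(g)$. We choose them consistently, by selecting one input of each OR-gate and one outgoing wire of each gate other than $g_0$. Then:

- $R(g)$ is a singleton at a leaf, the set of the selected input at an OR-gate, and $R(g_1)\sqcup R(g_2)$ at an AND-gate.
- $K(g_0)=\emptyset$. If the selected wire of $g'$ is $(g',g)$, then $K(g')=K(g)$ when $g$ is an OR-gate, and $K(g')=K(g)\sqcup R(g'')$ when $g$ is an AND-gate with other input $g''$.

We do not store these sets. For any $\varphi$, two passes over the circuit give all the sums $\varphi(R(g))$ and $\varphi(K(g))$.

For a wire $e=(g',g)$ into an OR-gate, let
$$F_e=X\setminus\bigl(K(g)\sqcup R(g')\bigr).$$
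This is the set of free variables of a largest trace through $e$, so $|F_e|\le L$ by Lemma 6.1(1). Moreover, $\varphi(F_e)=\varphi(X)-\varphi(K(g))-\varphi(R(g'))$. Hence Lemma 6.2 gives all the sets $F_e$ explicitly.

Next we compute $W(g)=\mathrm{var}(g)\setminus R(g)$ bottom-up. As $K(g)$ is disjoint from $\mathrm{var}(g)$, the variables of $W(g)$ are free in a largest trace through $g$. So $|W(g)|\le L$. At a leaf $W(g)=\emptyset$, and at an AND-gate $W(g)=W(g_1)\sqcup W(g_2)$.

Let $g$ be an OR-gate with input wires $e_i=(g_i,g)$, where $g_1$ is the selected input. Put $U=X\setminus K(g)$. Then $\mathrm{var}(g)\subseteq U$ and $F_{e_i}=U\setminus R(g_i)$. We can therefore compute
$$G_i:=F_{e_i}\setminus W(g_i)=U\setminus\mathrm{var}(g_i),\qquad G:=\bigcap_iG_i=U\setminus\mathrm{var}(g),$$
and from these
$$W(g)=F_{e_1}\setminus G,\qquad \mathrm{var}(g)\setminus\mathrm{var}(g_i)=G_i\setminus G.$$
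With a reusable Boolean array indexed by $X$, this takes time $O(L)$ per gate.

Attach $\mathrm{var}(g)\setminus\mathrm{var}(g_i)$ to the wire $e_i$. By induction, the blocks in a trace $T$ of $g$ partition $\mathrm{var}(g)\setminus V(T)$. Attaching $X\setminus\mathrm{var}(g_0)$ to the output completes the padding. ∎

## 7 Enumerating the Loose Part

We do not pad $C_{\rm loose}$. Instead we find the free variables of each trace during the enumeration phase. This may be slow, but it must use little memory.

**Lemma 7.1.** *Let $D$ be a clean d-DNNF of size $O(m)$. After preprocessing $O(m)$, we can enumerate the pairs $(P(T),F(T))$ for all traces $T$ of $D$ with delay $O(m^4)$ and memory $O(\omega)$, where $\omega$ refers to the satisfying assignments of $D$.*

*Proof.* View $D$ as a set circuit, and step through its compressed traces as in the proof of Proposition 4.2. We show how to list all leaves of the current trace $T$ in time $O(m^3)$ with $O(1)$ additional words.

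Let $Z$ be the graph on the gates that have a silent trace, with an edge from each such gate to the inputs used in that trace. The paths of $Z$ from $g$ are the paths from the root of the silent trace of $g$. No gate occurs twice in a trace, so $Z$ is a multitree, and we index it by Theorem 3.1. An iterator on $Z$ then lists the leaves of any silent trace. This settles the case where $T$ is silent.

Otherwise, for each node $(g,h)$ of the compressed trace, we walk along the unique path from $g$ to $\hat h$ in the selection graph. To find the next edge, we run an iterator from each of the at most three successors and see which one reports $\hat h$. This takes time $O(m)$. Whenever the path goes from an AND-gate to one of its inputs, we list the leaves of the silent trace of the other input. If $h$ is a leaf, we list it too. This lists exactly the leaves of $T$. There are $O(n)$ nodes and each path has length $O(m)$, so the time is $O(m^3)$.

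We repeat this scan once for each $x\in X$, and append $x$ to $F(T)$ if we never meet it. The total time is $O(m^4)$. By Observation 2.4, the compressed trace and $F(T)$ take $O(\omega)$ words. ∎

**Proposition 7.2.** *The satisfying assignments of $C_{\rm loose}$ can be enumerated with preprocessing $O(m)$, linear delay and memory $O(\omega)$.*

*Proof.* During the preprocessing, pick any trace $T_0$ and store $P(T_0)$ and $F(T_0)$. This takes time $O(m)$, and gives the first *current pair*.

In the enumeration phase, a background process runs the algorithm of Lemma 7.1. It skips $T_0$, which it recognizes from $P(T_0)$. For some constant $c$, it needs at most $cm^4$ steps to produce its next pair or to find that none is left.

In the foreground we output the cube of the current pair $(P,F)$, listing the subsets of $F$ in lexicographic order. Each assignment $t$ takes time $O(\|t\|)$. Before each output we run $c$ steps of the background process, unless its next answer is already waiting. The cube has $2^{|F|}>2^L\ge m^4$ elements, so that answer is ready by the last output of the cube. If it is a pair, it becomes the current pair. Otherwise we stop.

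By Observation 2.4, each assignment is produced once. The memory holds two pairs, one subset of $F$, and the state of the background process, for a total of $O(\omega)$ words. ∎

*Proof of Theorem 2.1.* Split $C$ by Lemma 6.1. Pad $C_{\rm tight}$ by Proposition 6.3 and enumerate its assignments by Proposition 5.2. Then enumerate those of $C_{\rm loose}$ by Proposition 7.2. All steps of the preprocessing except Proposition 6.3 take deterministic linear time. ∎

## 8 Applications and Limits

**Factorized representations.** By [1, Section 7], a deterministic d-representation over a schema $\mathcal S$ translates in linear time into an unambiguous set circuit whose label sets are its tuples. Proposition 4.2 thus enumerates the tuples with linear preprocessing, and with delay and memory $O(|\mathcal S|)$. Previously this memory bound required a normal representation [18], and the general bound had an additional logarithmic factor [1].

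**Smoothing.** Shih et al. [19] proved an inverse-Ackermann lower bound on the overhead of smoothing, for algorithms that keep the gates of the input circuit. Theorem 2.3 gives a polynomial lower bound with no such restriction.

*Proof sketch of Theorem 2.3.* A d-DNNF can concisely forbid the pairs of variables given by the ones of a matrix, if these ones are built by disjoint unions. A smooth circuit must instead describe the allowed pairs, that is, the complement matrix. We use a matrix whose complement is polynomially harder. See Appendix C. ∎

**The remaining logarithm.** Linear preprocessing in Theorem 2.1 would have the following consequence.

**Proposition 8.1.** *Suppose that all d-DNNFs can be enumerated with linear preprocessing and linear delay. Let $A,B$ be 0/1 matrices, given by lists of their ones, of total size $m$ including their dimensions. Suppose that $AB$ is a 0/1 matrix with $a$ rows and at most $s$ zeros per row, where $a(s+1)2^s\le m$. Then the zeros of $AB$ can be listed in time $O(m)$.*

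*Proof.* Take variables $x_i$ for the rows of $AB$ and $y_j$ for its columns. Let $\sigma_i$ say that $x_i$ is the only true $x$-variable. All the $\sigma_i$ can be built with $O(a)$ gates from shared prefix and suffix conjunctions. With the innermost conjunctions shared, the circuit
$$\bigvee_i\Bigl(\sigma_i\land\bigwedge_{r:A_{ir}=1}\ \bigwedge_{j:B_{rj}=1}\neg y_j\Bigr)$$
has size $O(m)$. It is deterministic, and it is decomposable because $AB$ has no entry above $1$. Its satisfying assignments consist of one $x_i$ and any subset of the zeros of row $i$. They have total size $O(m)$, and those of weight two are the zeros. ∎

Lemma 6.2 solves this matrix problem in expected time $O(m\log m)$. We know neither a linear-time algorithm for it nor a superlinear lower bound.

## 9 Conclusion

We have shown that optimal delay and optimal memory can be achieved on every d-DNNF after near-linear preprocessing, and after linear preprocessing when the circuit is structured or smooth.

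The main question left open is whether the preprocessing can always be made linear. Lemma 6.2 and the explicit blocks of Proposition 6.3 are the only sources of superlinear cost, and Proposition 8.1 isolates a problem that any improvement must solve. It is also open whether the bounded-weight part of Theorem 2.2 extends to all d-DNNFs with near-linear preprocessing. Our treatment of the loose part does not apply there, because it relies on outputting whole cubes.

## A Proof for Bounded Hamming Weight

We prove the second part of Theorem 2.2 by homogenization, as in [1]. Assume $k\le n$, and start from the set circuit in the proof of Proposition 5.2. Replace each gate $g$ by copies $g^0,\dots,g^k$, where $g^i$ accounts for the expansions of size $i$.

- A silent leaf has only its copy of weight $0$, and a leaf labeled by a variable has only its copy of weight $1$.
- A leaf for a block $B$ has a copy of weight $j$, labeled $(B,j)$, for each $1\le j\le\min(k,|B|)$.
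- For an OR-gate, $g^i$ is the disjunction of the copies of weight $i$ of its inputs.
- For an AND-gate, $g^i=\bigvee_j(g_1^j\land g_2^{i-j})$.

Delete the copies that have no trace, take the disjunction of the remaining copies of the output, and clean the result. If no copy of the output remains, there is nothing to enumerate. This takes time $O(k^2|C|)$.

A trace of the new circuit corresponds to a trace of the old one with a size chosen for each block label, such that the total weight is at most $k$. So the new circuit is unambiguous. We enumerate its label sets by Proposition 4.2, and expand each label $(B,j)$ into the $j$-element subsets of $B$. These are listed in lexicographic order in time and memory $O(j)$ each. As in Proposition 5.2, this gives linear delay and memory $O(k)$. ∎

## B Proof of Lemma 6.2

We use two standard tools for recovering small sets, power sums and invertible Bloom lookup tables [9, 13]. Backing up the tables with an algebraic method also appears in [6]. A *query* is the computation of all the $\varphi(F_i)$ for one $\varphi$.

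Identify $X$ with $\{0,\dots,n-1\}$. Find by a sieve a prime $p$ with $M<p\le2M$, where $M=\max(2n,L)$, and precompute the inverses of $1,\dots,L$ modulo $p$. For any $\psi:X\to\mathbb F_p$, the $L+1$ queries $\psi^0,\dots,\psi^L$ give the size of each set $F$ and its first $L$ power sums. Newton's identities then give, in time $O(L^2)$ per set, the polynomial
$$f_{F,\psi}(z)=\prod_{x\in F}(z-\psi(x)).$$

**Deterministic algorithm.** Write the variables with $\lceil\log n\rceil$ bits. In round $b$, let $\psi(x)$ be the number formed by the first $b$ bits of $x$, which is less than $p$. For each set $F$, we know from the previous round the at most $L$ prefixes of length $b-1$ of its elements. We evaluate $f_{F,\psi}$ at their at most $2L$ extensions and keep the roots. These are exactly the prefixes of length $b$. Each round costs $O(mL^2)$, so the total is $O(m\log^3m)$.

**Randomized algorithm.** Let $Q$ be the power of two in $[8L,16L)$. Draw eight independent uniformly random functions $h_1,\dots,h_8:X\to\{1,\dots,Q\}$ and store them as arrays. With $16Q$ queries we obtain, for each set $F$ and each *cell* $(j,c)$, the number and the sum of the elements $x\in F$ with $h_j(x)=c$.

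While some cell has count one, read its element from the sum and subtract that element from its eight cells. With a worklist this takes time $O(L)$ per set, and every element found belongs to $F$. If all counts reach zero, we have found $F$.

Otherwise, some $r\ge2$ elements remain, and under each $h_j$ they occupy at most $u=\lfloor r/2\rfloor$ cells. For a fixed set of $r$ elements and a fixed $j$, this has probability at most
$$\binom Qu\Bigl(\frac uQ\Bigr)^r\le e^u\Bigl(\frac uQ\Bigr)^{r-u}\le\Bigl(\frac{er}{2Q}\Bigr)^{r/2}\le\Bigl(\frac r{4L}\Bigr)^{r/2}.$$
The set $F$ has at most $\binom Lr\le(4L/r)^r$ subsets of size $r$. So the failure probability for $F$ is at most
$$\sum_{r=2}^L\Bigl(\frac r{4L}\Bigr)^{3r}\le\sum_{r\ge2}\Bigl(\frac r{4L}\Bigr)^6\,4^{-3(r-2)}=O(L^{-6}).$$

We also make the $L+1$ power-sum queries for $\psi(x)=x$, once for all sets. For each set on which decoding failed, we compute $f_{F,\psi}$ and find its roots. The roots of a polynomial of degree at most $L$ over $\mathbb F_p$ can be found by a Las Vegas algorithm in an expected $O(L^2\log L\,\log(Lp))$ field operations [12, Section 14.5]. This is $O(\log^4m)$.

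The expected cost per set is thus $O(L+L^{-6}\log^4m)=O(\log m)$. The $O(L)$ queries cost $O(m\log m)$ in total. ∎

## C Proof of Theorem 2.3

The construction follows the Kronecker-product approach used in [15] to separate the complexity of a matrix from that of its complement. The final counting argument is that of [10].

Huang and Sudakov [14] construct, for every large $t$, a graph $G$ on $b=t^7$ vertices with chromatic number $\chi(G)=\Omega(t^6)$, whose edges can be partitioned into $r=O(t^5)$ complete bipartite graphs. Let $E\subseteq[N]\times[N]$ be the incidence relation of a projective plane of prime order between $b$ and $2b$. Then $N=\Theta(b^2)$, each row of $E$ has $\Theta(b)$ elements, and two distinct rows share only one column.

Take variables $x_{u,i}$ and $y_{v,j}$ for vertices $u,v$ of $G$ and $i,j\in[N]$. The function $f$ is true when exactly one $x$-variable is true, say $x_{u,i}$, and every true variable $y_{v,j}$ is such that $(i,j)\in E$ and $uv$ is not an edge of $G$.

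**A small d-DNNF.** Let $Y_j=\bigwedge_v\neg y_{v,j}$ and $A_i=\bigwedge_{j:(i,j)\notin E}Y_j$. The range of $A_i$ consists of $O(b)$ intervals. Using a balanced AND-tree over the $Y_j$, all these gates take $O(b^3\log b)$ wires.

For each of the $2r$ orientations $(S,S')$ of the complete bipartite graphs, build the gates $\bigwedge_{v\in S'}\neg y_{v,j}$ for all $j$. From these, build
$$B_{S,S',i}=\bigwedge_{j:(i,j)\in E}\ \bigwedge_{v\in S'}\neg y_{v,j}$$
for all $i$. This takes $O(rb^3)$ wires. With selectors $\sigma_{u,i}$ as in Proposition 8.1, we have
$$f=\bigvee_{u,i}\Bigl(\sigma_{u,i}\land A_i\land\bigwedge_{(S,S'):\,u\in S}B_{S,S',i}\Bigr).$$
For fixed $u$, the sets $S'$ in this formula partition the neighbors of $u$. So this circuit $C$ is a d-DNNF, and its size is $O(rb^3)=O(t^{26})$.

**The lower bound.** Let $D$ be a smooth DNNF for $f$, which we may assume to be clean. As $f$ depends on every variable, every trace of $D$ contains every variable. So the satisfying assignments are exactly the sets $P(T)$.

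Call a wire $(g',g)$ *pure* if $g$ is an OR-gate, or an AND-gate whose other input has a trace with no positive literal. Build a graph $\Gamma$ on the variables and two copies $g^\uparrow,g^\downarrow$ of each gate, with these edges:

- $x\to\ell^\uparrow$ for each positive leaf $\ell$ on an $x$-variable $x$, and $\ell^\downarrow\to y$ for each positive leaf $\ell$ on a $y$-variable $y$;
- $g'^\uparrow\to g^\uparrow$ and $g^\downarrow\to g'^\downarrow$ for each pure wire $(g',g)$;
- $g_1^\uparrow\to g_2^\downarrow$ and $g_2^\uparrow\to g_1^\downarrow$ for each AND-gate with inputs $g_1,g_2$ that has a context with no positive literal.

The graph has $O(|D|)$ edges. It has a path from $x$ to $y$ if and only if some trace has $P(T)=\{x,y\}$, that is, if and only if $\{x,y\}$ satisfies $f$.

For a vertex $a$ of $\Gamma$, let $I(a)$ be the set of $i$ such that some $x_{u,i}$ reaches $a$. Let $J(a)$ be the set of $j$ such that $a$ reaches some $y_{v,j}$. Then $I(a)\times J(a)\subseteq E$, so the two sets cannot both have two elements.

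For each $(i,j)\in E$ and each vertex $u$ of $G$, fix a path from $x_{u,i}$ to $y_{u,j}$. Choose its first edge $(a,a')$ with $J(a')=\{j\}$, which exists because the last edge qualifies. Either $a=x_{u,i}$ or $|J(a)|\ge2$, and in both cases $I(a)=\{i\}$. So the chosen edge determines $(i,j)$.

If $u$ and $u'$ choose the same edge for $(i,j)$, then $x_{u,i}$ reaches $y_{u',j}$, so $u$ and $u'$ are not adjacent in $G$. Hence, for each $(i,j)$, the chosen edges form a proper coloring of $G$. It follows that $\Gamma$ has at least $\chi(G)\,|E|=\Omega(t^{27})$ edges, and so $|D|=\Omega(|C|^{27/26})$. ∎
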